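\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\para}[1]{\par\medskip{\bf #1}}
\newcommand{\eop}{~$_\blacksquare$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf An $h$-principle for deformations}
\centerline{\Large\bf of polyhedra with boundary}

\vskip25pt

{\footnotesize
\begin{center}\textbf{Abstract}\end{center}

Anan$'$in and Korshunov, confirming a conjecture of Agol, showed that the boundary of a flexing orientable polyhedral surface moves isotropically in the Kapovich--Millson moduli space of polygons. We prove a converse: every isotropic ball is a $C^\infty$-limit of boundary motions of polyhedral disks, and for equilateral polygons all faces can be chosen equilateral. For an immersion of an arbitrary compact manifold we find all the obstructions to approximation by boundary rigid disks. In the equilateral case one of them is monotonicity. As applications, Kenyon's domes can approximately follow any motion of an $n$-gon with $n-3$ parameters, and the closed boundary rigid components of the moduli spaces of equilateral disks are exactly the stably parallelizable manifolds.
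}

\sect{1.~Introduction}

A triangulated surface with rigid faces and hinged edges, when it flexes in $\R^3$, carries its boundary polygon along. It is natural to ask which motions of a polygon arise in this way. Non-collinear $n$-gons with given edge lengths form, up to rigid motions, a symplectic manifold of dimension $2n-6$ (Kapovich--Millson \cite{KM}, Klyachko \cite{Kl}). Anan$'$in and Korshunov \cite{AK} proved Agol's conjecture that the boundary map $\delta$ of an orientable surface is isotropic, and showed that for a generic disk its image is Lagrangian. Miranda \cite{Mi} extended the isotropy to surfaces with several boundary components.

The question is most restrictive for {\it domes,} the surfaces made of unit equilateral triangles, of which there are only countably many. Kenyon asked whether every polygon with unit edges bounds a dome. The answer is negative \cite{GP,AK}, but Glazyrin and Pak \cite{GP} proved that the polygons which do are dense. This existence theorem concerns individual polygons and says nothing about motions.

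We show that isotropy is the only local constraint that survives approximation. {\it Every isotropic immersion of a ball into the moduli space of polygons is a $C^\infty$-limit of boundary motions of polyhedral disks. If the polygons have unit edges, the disks can be chosen to be domes\/} (Theorem 5.5). The ball need not be small and may be Lagrangian. When it is a point, we recover the density theorem of Glazyrin and Pak.

For other parameter spaces there are global obstructions. The Lagrangian manifolds of \cite{AK} consist of {\it boundary rigid\/} realizations of disks, and our main result, Theorem 5.4, describes completely the immersions of compact manifolds that such realizations approximate. The edges must move in a homotopically trivial way, and a stable Gauss map with values in $U/O$ must be null-homotopic. For domes there is one more condition, which forces their Lagrangian manifolds to be {\it monotone.} The answer resembles the theorem of Giroux \cite{Gi} and Latour \cite{La} on Lagrangian immersions that admit generating functions. With at most $(n-3)/2$ parameters the Gauss map plays no role, and we get a criterion for orientable surfaces of any genus, with no rigidity assumption.

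The proof starts from an operation of Glazyrin and Pak: gluing a dome over a rhombus to two consecutive boundary edges rotates these edges about a diagonal. We observe that a long stack of such domes behaves like a hinge of any prescribed real length. This lets us imitate the bending flow of an arbitrary function of a short diagonal. These functions generate a dense Lie subalgebra of the Poisson algebra, so equilateral triangles can imitate every Hamiltonian isotopy of polygons without parallel consecutive edges.

The other half of the proof is topological. We attach to the given family a large {\it collar\/} of triangles, which turns it into a family of polygons with many more edges. When the obstructions vanish, Gromov's $h$-principle shows that the new family is Hamiltonian isotopic to a motion of a disk without interior vertices. We imitate this isotopy by triangles and glue the collar back using the implicit function theorem.

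As in \cite{AK,GP}, surfaces may intersect themselves. Approximation cannot be replaced by equality, since the image of $\delta$ is semi-algebraic. Throughout, $Z$ is a compact manifold, possibly with boundary and corners, and $B^k$ is a closed ball. Since $Z$ embeds in its interior by maps arbitrarily close to the identity, we may assume in approximation problems that the given data extend slightly beyond $\partial Z$.

\sect{2.~Polygons, polyhedra and collars}

Here we recall what we need from \cite{KM,AK} and explain how to increase the number of boundary edges. Put $\E:=\R^3$, $G:=\mathrm{SO}(3)$ and $\TT:=\R/2\pi\mathbb Z$.

\para{2.1.~The moduli space of polygons.} A {\it sample polygon\/} $P$ is a cyclic list of positive lengths $\ell_1,\dots,\ell_n$, $n\geqslant4$. The product $\Pi$ of the spheres $\{|p_j|=\ell_j\}\subset\E$ carries the symplectic form
$$\omega_p(t,t'):=\sum_j\frac{\det(t_j,t'_j,p_j)}{\ell_j^2}.$$
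Let $\widetilde M_P\subset\Pi$ consist of the $p$ such that $\sum p_j=0$ and the $p_j$ are not all parallel. This is a coisotropic submanifold on which $G$ acts freely, and the kernel of $\omega$ on it is the bundle $\mathfrak o$ tangent to the orbits. Hence $M_P:=\widetilde M_P/G$ is symplectic of dimension $2n-6$. We write $M_n$ when all $\ell_j=1$. The Hamiltonian flow of the length of a nonzero diagonal is the {\it bending\/}: it rotates one part of the polygon about this diagonal with unit speed \cite{KM}.

\para{2.2.~Polyhedra and domes.} A {\it sample polyhedron\/} $S$ is a compact connected oriented simplicial surface with boundary $P$, equipped with edge lengths that satisfy the strict triangle inequalities. It is a {\it dome\/} if all lengths equal $1$. A {\it chord\/} is an interior edge joining two boundary vertices.

A {\it realization\/} is a map from the vertex set $V$ to $\E$ that respects the lengths. We consider realizations with non-collinear boundary, and denote by $\delta$ the boundary map to $M_P$. A {\it family\/} over $Z$ is a smooth map $Q:Z\to\E^V$ whose values are realizations. One can always keep a face fixed, so families up to rigid motions give nothing new.

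An {\it infinitesimal deformation\/} assigns velocities to the vertices and preserves the edge lengths to first order. It is {\it trivial\/} if it comes from a rigid motion. By \cite[Theorem 4.3]{AK}, the boundary values of the infinitesimal deformations of a realization form an isotropic subspace of $T\Pi$. Following \cite[Definition 5.5]{AK}, we call a realization {\it boundary rigid\/} if it has no nonzero infinitesimal deformation vanishing on the boundary. This is an open condition. Let $R_S$ be the set of boundary rigid realizations up to orientation-preserving isometries.

\para{2.3.~Lemma.} {\sl If $S$ is a disk, then the equations of the edge lengths have independent differentials at every boundary rigid realization, $R_S$ is a manifold of dimension $n-3$, and $\delta:R_S\to M_P$ is a Lagrangian immersion.}

\para{Proof.} By Euler's formula, $S$ has $3|V|-n-3$ edges. So the infinitesimal deformations modulo translations form a space of dimension at least $n$, with equality exactly when the differentials are independent. This space embeds isotropically in a symplectic space of dimension $2n$. Hence equality holds, and it remains to divide by $G$.\eop

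\para{2.4.~Definition.} A smooth map $f:Z\to M_P$ is {\it approximable\/} if it is a $C^\infty$-limit of maps $\delta Q_\nu$, where $Q_\nu$ is a family of boundary rigid realizations of a disk $S_\nu$. It is {\it $1$-approximable\/} if, moreover, all interior edges of the $S_\nu$ can be taken of length $1$. For maps to $M_n$ this means that the $S_\nu$ are domes. Both properties pass to $C^\infty$-limits.

\para{2.5.~Thickening.} A {\it Lagrangian extension\/} of an isotropic immersion $f:Z\to M_P$ is a Lagrangian subbundle $\Lambda\subset f^*TM_P$ containing $df(TZ)$. By Weinstein's theorem \cite{We}, a neighbourhood of an immersed isotropic manifold is determined by its symplectic normal bundle. Compare $f$ with the inclusion $Z\subset W\subset T^*W$, where $W$ is the total space of $\Lambda/TZ$. We see that $f$ extends to a Lagrangian immersion of a small disk bundle over $Z$, tangent to $\Lambda$ along $Z$. We call it a {\it thickening\/} of $f$, and shrink its fibres whenever convenient.

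\para{2.6.~Collars.} Let $p:Z\to\widetilde M_P$ be smooth. To {\it expand\/} an edge $u$ is to replace it by two consecutive edges $v,w$ of constant lengths, smooth on $Z$ and nowhere parallel, with $u=v+w$. (This is how the boundary changes under a collapse in \cite{AK}.) After $k$ successive expansions we get a family $q:Z\to\widetilde M_{P'}$ of $(n+k)$-gons. The $k$ triangles form a {\it collar.}

Let $C\subset M_{P'}$ consist of the polygons obtained from points of $M_P$ by attaching the same triangles at arbitrary dihedral angles, and let $\pi:C\to M_P$ be the projection. Locally $C$ is defined by prescribing the lengths of $k$ diagonals. The corresponding bendings are tangent to $C$. They are linearly independent, since they change the $k$ angles independently and fix a non-collinear $n$-gon. Thus $C$ is a coisotropic submanifold of codimension $k$, and the bendings trivialize $TC^\perp$. Moreover, $\omega|_C=\pi^*\omega$, because $\omega$ vanishes on the deformations of a triangle.

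\para{2.7.~Lemma.} {\sl Suppose that $p$ lifts a Lagrangian immersion $f$. Then

\noindent{\rm(I)} The map $Z\to M_{P'}$ defined by $q$ has a thickening $F:Z\times B^k\to M_{P'}$ transverse to $C$ along $Z\times0$.

\noindent{\rm(II)} If $F$ is approximable by disks without chords, then so is $f$. The disks for $f$ are obtained from those for $F$ by gluing on the collar.}

\para{Proof.} The map defined by $q$ is an isotropic immersion into $C$, and its tangent spaces meet $TC^\perp$ trivially. Hence $TC^\perp$ projects onto a Lagrangian subbundle of its symplectic normal bundle, which has rank $2k$. A Lagrangian complement is dual to $TC^\perp$, hence trivial. It gives a Lagrangian extension $\Lambda$ with $\Lambda\cap TC^\perp=0$, that is, transverse to $C$. This proves (I).

Let $\delta Q_\nu\to F$. By the implicit function theorem, there are maps $\sigma_\nu:Z\to B^k$, tending to $0$ in $C^\infty$, such that $\delta Q_\nu(z,\sigma_\nu(z))\in C$. The collar can be glued to these realizations, one triangle at a time. As there were no chords, the result is a simplicial disk, again without chords. Its boundary tends to $f$.

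An infinitesimal deformation vanishing on the new boundary acts on the collar as a combination of bendings. This combination is tangent to $\delta(R_{S_\nu})$. For large $\nu$, the latter tangent space is that of the immersion $\delta Q_\nu$, by Lemma 2.3, so it meets $TC^\perp$ trivially. Hence the deformation vanishes on the collar, and then everywhere, by the boundary rigidity of $Q_\nu$.\eop

\sect{3.~The obstructions}

We attach to a family of polygons a $1$-form and a stable homotopy class, and compute both for boundaries of polyhedra.

\para{3.1.~Stable classes of Lagrangian bundles.} Let $K(Z):=[Z,U/O]$ be the set of Lagrangian subbundles $\Lambda\subset Z\times\CC^n$, for all $n$, up to homotopy and the stabilization $\Lambda\mapsto\Lambda\oplus\R$. It is an abelian group under direct sum. For $\psi:Z\to\TT$, denote by $[\psi]$ the class of $e^{i\psi}\R\subset\CC$. Multiplying one coordinate by $e^{i\psi}$ adds $[\psi]$ to $[\Lambda]$, because $\mathrm{diag}(e^{i\psi},1,\dots,1)$ is homotopic to $\mathrm{diag}(1,\dots,1,e^{i\psi})$ in $U(n+1)$.

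\para{3.2.~Lemma.} {\sl Let $Z\times\CC^n=E\oplus E'$ be a symplectically orthogonal splitting, with $E$ of real rank $2r$, and let $\Lambda'\subset E'$ be a Lagrangian subbundle. The map $\Lambda\mapsto[\Lambda\oplus\Lambda']$ from homotopy classes of Lagrangian subbundles of $E$ to $K(Z)$ is surjective if $\dim Z\leqslant r$, and bijective if $\dim Z<r$.}

\para{Proof.} Fibrewise, $\Lambda\mapsto\Lambda\oplus\Lambda'\oplus\R^N$ is the standard inclusion $U(r)/O(r)\to U(s)/O(s)$, where $s=n+N$. It is $r$-connected, since $O(s)/O(r)$ is $(r-1)$-connected and $U(s)/U(r)$ is $2r$-connected. Apply obstruction theory.\eop

\para{3.3.~Framed systems.} A {\it framed system\/} over $Z$ is a finite list of smooth maps $p_j:Z\to\E$ of constant lengths $\ell_j>0$, together with unit normal fields $\xi_j\perp p_j$. Put
$$\eta_j:=\frac{p_j\times\xi_j}{\ell_j},\qquad\lambda:=\sum_j\ell_j\langle\xi_j,d\eta_j\rangle=-\sum_j\langle\Omega_j,p_j\rangle,\leqno{\mathbf{(3.3.1)}}$$
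where $\Omega_j$ is the angular velocity of the frame $g_j:=(\xi_j,\eta_j,p_j/\ell_j):Z\to G$. We have
$$d\lambda=\sum_j\ell_j^{-1}\langle\xi_j,dp_j\rangle\wedge\langle\eta_j,dp_j\rangle=p^*\omega.$$
The coordinates $\langle t_j,\xi_j+i\eta_j\rangle/\sqrt{\ell_j}$ identify $p^*T\Pi$ symplectically with $Z\times\CC^n$. So a Lagrangian subbundle $\Lambda\subset p^*T\Pi$ has a class $[\Lambda]\in K(Z)$. The following properties are immediate from (3.3.1) and 3.1.

\smallskip
\noindent(a) The {\it twist\/} of the $j$th normal by $\psi:Z\to\TT$, which multiplies $\xi_j+i\eta_j$ by $e^{i\psi}$, adds $(\ell_j\,d\psi,[\psi])$ to $(\lambda,[\Lambda])$.

\noindent(b) If $\sum p_j=0$, then rotating all the data by a map $Z\to G$ does not change $(\lambda,[\Lambda])$.

\noindent(c) For the three sides of a triangle, with their common normal and with $\Lambda=\mathfrak o$, we have $(\lambda,[\Lambda])=(0,0)$.
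\smallskip

The next lemma describes gluing. Its first part leads to a form of Schl\"afli's formula. Its second part is the invariance of the stable Gauss map under symplectic reduction, as in \cite{Gi,La}.

\para{3.4.~Lemma.} {\sl Suppose that some edges of a framed system are grouped into pairs $e=(j,j')$ with $p_j=-p_{j'}$, of length $\ell_e$. Let $\xi_j$ be obtained from $\xi_{j'}$, viewed as a normal to $p_j$, by the twist $\psi_e$. Let $\lambda'$ be the form of the unpaired edges. Then

\noindent{\rm(I)} $\lambda=\lambda'+\sum_e\ell_e\,d\psi_e$.

\noindent{\rm(II)} Let $\Lambda$ be a Lagrangian subbundle, and let $\Lambda^\circ$ consist of its vectors with $t_j=-t_{j'}$ for all pairs. If the projection of $\Lambda^\circ$ to the unpaired edges is injective, then its image $\Lambda'$ is a Lagrangian subbundle and $[\Lambda]=[\Lambda']+\sum_e[\psi_e]$.}

\para{Proof.} By 3.3(a), we may assume that $\xi_j=\xi_{j'}$ for all pairs. Then $\eta_j=-\eta_{j'}$, which gives (I). The relations $t_j=-t_{j'}$ now read $z_j=-\bar z_{j'}$ and define a constant Lagrangian subspace $\Delta$ in the coordinates of the paired edges. Write vectors as $(v,x,y)$, where $v$ is the unpaired part, $x\in\Delta$ and $y\in i\Delta$.

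The hypothesis says that $\Lambda\cap\Delta=0$. Passing to symplectic complements, we see that $y:\Lambda\to i\Delta$ is onto. So its kernel $\Lambda^\circ$ is a subbundle, and $\Lambda'$ is isotropic of half dimension. Apply to $\Lambda$ the symplectic maps $(v,x,y)\mapsto(v,sx,y/s)$, $0<s\leqslant1$. The image is spanned by the vectors $(v,sx,0)$ coming from $\Lambda^\circ$ and the vectors $(sv,s^2x,y)$ coming from a complement of $\Lambda^\circ$. As $s\to0$, it tends to $\Lambda'\oplus i\Delta$.\eop

\para{3.5.~Definition.} Let $f:Z\to M_P$ be an isotropic immersion. A {\it framing\/} of $f$ is a lift $p:Z\to\widetilde M_P$ all of whose edges $p_j/\ell_j:Z\to S^2$ are null-homotopic, together with unit normal fields $\xi_j$. It defines a closed form $\lambda$. The preimage in $p^*T\widetilde M_P$ of a Lagrangian extension of $f$ is Lagrangian in $p^*T\Pi$. Its class $\gamma\in K(Z)$ is the {\it Gauss class.} We call $f$

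\smallskip
\noindent$\bullet$ {\it admissible\/} if $\gamma=0$ for some framing and some Lagrangian extension;

\noindent$\bullet$ {\it $1$-admissible\/} if $(\lambda,\gamma)=(d\vartheta,[\vartheta])$ for some framing, some Lagrangian extension and some $\vartheta:Z\to\TT$.
\smallskip

Suppose that all $\ell_j=1$. By 3.3(a), $1$-admissibility then means that one can achieve both $\gamma=0$ and the exactness of $\lambda$. By 3.3(a,b), the periods of $\lambda$ modulo $2\pi$ do not depend on the framing. If they vanish, $f$ satisfies the {\it Bohr--Sommerfeld condition.}

\para{3.6.~Proposition.} {\sl Let an immersion $f:Z\to M_P$ be a $C^1$-limit of maps $\delta Q_\nu$, where $Q_\nu$ is a family of realizations of a sample polyhedron $S_\nu$.

\noindent{\rm(I)} The map $f$ is isotropic and has a framing. If the $S_\nu$ are domes, it satisfies the Bohr--Sommerfeld condition.

\noindent{\rm(II)} If the $S_\nu$ are disks and the $Q_\nu$ are boundary rigid, then $f$ is admissible. If the $S_\nu$ are also domes, then $f$ is $1$-admissible.}

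\para{Proof.} Consider first a single family $Q$, with one face kept fixed. The directions of two sides of a triangle are nowhere parallel, hence homotopic. So all edges are null-homotopic. Apply Lemma 3.4 to the disjoint union of the faces, framed as in 3.3(c), with the two copies of each interior edge paired. For the boundary we obtain the first of the identities
$$\lambda=-\sum_e\ell_e\,d\psi_e,\qquad\gamma=-\sum_e[\psi_e].\leqno{\mathbf{(3.6.1)}}$$
For a disk, $\Lambda^\circ$ is the space of infinitesimal deformations modulo translations, and the hypothesis of 3.4(II) is boundary rigidity. In that case the second identity holds too, with $\gamma$ the class defined by $d\delta(TR_S)$. A twist of one boundary normal makes $\gamma=0$. For a dome, the same twist makes $\lambda=0$.

Isotropy clearly passes to the limit. For large $\nu$, join $\delta Q_\nu$ to $f$ by a short homotopy and extend the framing along it. The tangent bundles of the two immersions are close, so they are joined by isotropic subbundles over the homotopy. Thus a Lagrangian extension can be carried along as well, and $\gamma$ does not change. By Stokes' formula, the periods of $\lambda$ over fixed generators of $H_1(Z)$ change by amounts tending to $0$. For domes these periods were in $2\pi\mathbb Z$, while the periods for $f$ modulo $2\pi$ do not depend on $\nu$. Hence the changes vanish for large $\nu$.\eop

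\para{3.7.~Remark.} A $1$-admissible Lagrangian immersion into $M_n$ is monotone. Indeed, take a disk $D$ in $M_n$ with boundary on it, and frame the polygons over $D$. Along $\partial D$, this framing differs from one with $\gamma=0$ and $\lambda$ exact by a rotation and by twists of some total degree $k$. Thus $\int_D\omega=2\pi k$, and the Maslov index of $D$ is $2k$.

The existence of a framing is also a real restriction. The Lagrangian sphere $\{p_1=-p_2\}\subset M_5$ has none: since $\pi_2(G)=0$, the edge $p_1$ has degree $\pm1$ in every lift.

\sect{4.~Hamiltonian flows made of equilateral triangles}

In this section all edges have length $1$. We show that $1$-approximability is preserved by Hamiltonian isotopies of a suitable open subset of $M_m$.

\para{4.1.~Rhombi.} A unit rhombus $xzyz'$ with $a:=|xy|\in(0,2)$ is determined by $a$ and by the angle $\theta$ of the rotation about the oriented line $xy$ that takes $z$ to $z'$. Its other diagonal is $b=\sqrt{4-a^2}\,|\sin(\theta/2)|$. Put
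$$\alpha_b(a):=2\arcsin\frac b{\sqrt{4-a^2}}.$$
Let $I\subset(0,2)$ be a compact interval. We say that $\varphi\in C^\infty(I)$ is {\it realized\/} if some dome homeomorphic to a disk has a family $Q_a$, $a\in I$, bounded by the rhombi $(a,\theta=\varphi(a))$, such that every infinitesimal deformation of $Q_a$ preserving $|xy|$ is trivial. As $a$ varies, $xy$ is not an edge of this dome.

Realized functions can be added: glue two domes along a path of two edges from $x$ to $y$, as in \cite{GP}. The infinitesimal condition persists because the three common vertices are not collinear. The mirror image of a family realizing $\varphi$ realizes $-\varphi$. For $I\subset(0,\sqrt3)$, two triangles with the common edge $zz'$ realize $\alpha_1$.

\para{4.2.~Lemma.} {\sl The realized functions are dense in $C^\infty(I)$.}

\para{Proof.} Let $\mathcal A$ be their closure. We first show that $\alpha_\varepsilon\in\mathcal A$ for all small $\varepsilon>0$. Exchange the roles of the diagonals, and let $\theta'$ be the angle about $zz'$. For $b$ near $\varepsilon$ there is a dome with $\theta'=N\alpha_1(b)$ modulo $2\pi$. Choose an integer $k_N$ with $|N\alpha_1(\varepsilon)-2\pi k_N|\leqslant\pi$. Since $\alpha_1'(\varepsilon)>0$, for large $N$ a piece of this family is parametrized by $\theta'\in[0,\pi]$, with
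$$b=\alpha_1^{-1}\Big(\frac{\theta'+2\pi k_N}N\Big),\qquad a=\sqrt{4-b^2}\,\sin\frac{\theta'}2.$$
As $N\to\infty$, the function $b$ tends to the constant $\varepsilon$ in $C^\infty$. So $a$ tends to $\sqrt{4-\varepsilon^2}\sin(\theta'/2)$, and for large $N$ a piece of the family is parametrized by $a\in I$. On it $\theta=\pm\alpha_b(a)$, which tends to $\pm\alpha_\varepsilon$ in $C^\infty(I)$. The deformations preserving $b$ are trivial, so the deformations modulo trivial ones form a line. It is spanned by the velocity of the family, which changes $a$. This verifies the infinitesimal condition.

Thus $\mathcal A$ is a closed additive group containing the smooth curve $\varepsilon\mapsto\alpha_\varepsilon$. For every real $t$ it contains
$$\lim_{h\to0}\lfloor t/h\rfloor(\alpha_{\varepsilon+h}-\alpha_\varepsilon)=2t\,(4-a^2-\varepsilon^2)^{-1/2},$$
hence the closed linear span of these functions. Differentiating with respect to $\varepsilon^2$ at $0$, we find in this span all $(4-a^2)^{-1/2-k}$, $k\geqslant0$. They span a dense subspace by the Weierstrass theorem.\eop

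\para{4.3.~Polygons without parallel consecutive edges.} Let $\mathcal U\subset M_m$ be the set of polygons $(u_1,\dots,u_m)$ with $u_j\times u_{j+1}\ne0$ for all $j$ modulo $m$. Put $a_j:=|u_j+u_{j+1}|\in(0,2)$. The unit vectors along $u_j\times u_{j+1}$ are the {\it canonical normals\/} to the edges $u_j$. By 3.3(b), they define a form $\lambda_{\mathcal U}$ on $\mathcal U$ with $d\lambda_{\mathcal U}=\omega$. In particular, $\mathcal U$ has no compact components.

The following proof turns brackets into products, in the spirit of Anders\'en--Lempert theory (see \cite{KK}).

\para{4.4.~Lemma.} {\sl The functions $H(a_j)$, where $H\in C^\infty(0,2)$ and $1\leqslant j\leqslant m$, generate a dense Lie subalgebra of the Poisson algebra $C^\infty(\mathcal U)$.}

\para{Proof.} Let $\g$ be the complexified closure of this subalgebra. Put $a:=a_1$, and say that a function $A$ has {\it weight\/} $k$ if $\{a,A\}=ikA$.

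{\bf Step 1.} Let $A,B\in\g$ have nonzero weights $k,l$. Since $\{H(a),A\}=ikH'(a)A$, the product of $A$ with any smooth function of $a$ lies in $\g$. The identity
$$\{aA,B\}-\{A,aB\}=i(k+l)AB$$
then shows that $AB\in\g$ if $k+l\ne0$. Consequently, a product of elements of $\g$ of weights $\pm1$ lies in $\g$ if its total weight is not zero: order the factors so that no partial weight vanishes.

{\bf Step 2.} Let $A\in\g$ be a $G$-invariant polynomial in $u_1,\dots,u_m$. Bending $u_1,u_2$ through an angle $\theta$ turns it into a finite sum $\sum e^{ik\theta}A_k$, with $A_k$ of weight $k$. Taking repeated brackets with $a$, we see that all $A_k\in\g$. Bending through $\pi$ exchanges $u_1$ and $u_2$, so the transposed polynomial lies in $\g$. The same holds for any two consecutive edges. Hence the invariant polynomials in $\g$ are stable under all permutations of the edges. Starting from the functions of $a$, we find in $\g$ all $\langle u_j,u_k\rangle$ and $\langle u_j,u_k\rangle^2$ with $j\ne k$, and also
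$$\{\langle u_j,u_k\rangle,\langle u_k,u_l\rangle\}=\pm\det(u_j,u_k,u_l).$$

{\bf Step 3.} Consider the orthonormal frame
$$\epsilon_1:=\frac{u_1-u_2}{\sqrt{4-a^2}},\qquad\epsilon_3:=\frac{u_1+u_2}a,\qquad\epsilon_2:=\epsilon_3\times\epsilon_1.$$
For $k\geqslant3$ put $\zeta_k:=\langle u_k,\epsilon_1+i\epsilon_2\rangle$ and $h_k:=\langle u_k,\epsilon_3\rangle$. By Step 2, $\langle v,u_1-u_2\rangle\in\g$ when $v$ is one of $u_k$, $\langle u_k,u_1+u_2\rangle u_k$, $u_k\times u_l$, with $k,l\geqslant3$. Separating the weights and multiplying by functions of $a$, we find that
$$\zeta_k,\qquad a\zeta_k,\qquad h_k\zeta_k,\qquad h_k\zeta_l-h_l\zeta_k\leqno{\mathbf{(4.4.1)}}$$
and their conjugates are elements of $\g$ of weights $\pm1$.

At each point some $\zeta_l\ne0$, because $u_3$ and $u_4$ are not parallel. Where $\zeta_l\ne0$, the quantities $a$, $h_l$, and then all $h_k$, are smooth functions of (4.4.1). Together with the $\zeta_k$, they determine the polygon. So the functions (4.4.1) define an injective immersion of $\mathcal U$, and the polynomials in them and their conjugates are dense in $C^\infty(\mathcal U,\CC)$. By Step 1, the bracket of $a$ with any monomial lies in $\g$. Hence $\{a,\Phi\}\in\g$ for all smooth $\Phi$. By cyclic symmetry, the same is true for every $a_j$.

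{\bf Step 4.} Let $\mathfrak n$ be the set of $A$ such that $\{A,\Phi\}\in\g$ for all $\Phi$. It is closed, it is a Lie algebra by the Jacobi identity, and it is a ring because
$$\{AB,\Phi\}=\{A,B\Phi\}+\{B,A\Phi\}.$$
It contains the constants and the $a_j$. Hence it contains $\g$, then all polynomials in (4.4.1) and their conjugates, and finally all functions. Thus every bracket lies in $\g$.

It remains to note that every function $H$ is a sum of brackets. Put $r:=m-3$. As $\mathcal U$ has no compact components, $H\omega^r=d(\sigma\wedge\omega^{r-1})$ for some $1$-form $\sigma$. Write $\sigma$ as a finite sum $\sum A_i\,dB_i$. Then $H$ is a constant multiple of $\sum\{A_i,B_i\}$.\eop

\para{4.5.~Proposition.} {\sl Let $F:Z\to\mathcal U$ be $1$-approximable, and let $\Phi$ be the time-one map of a compactly supported time-dependent Hamiltonian on $\mathcal U$. Then $\Phi\circ F$ is $1$-approximable by disks without chords.}

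\para{Proof.} Let $\mathfrak h$ be the set of $H\in C^\infty(\mathcal U)$ whose flow $\phi^t_H$ takes $1$-approximable maps $Z\to\mathcal U$ to $1$-approximable maps, for all $t$ for which it is defined on the image.

The flow of $H(a_j)$ bends $u_j,u_{j+1}$ through the angle $tH'(a_j)$. Let $\delta Q_\nu\to F$, and let $I$ contain the values of $a_j\circ F$ in its interior. By Lemma 4.2, there are realized functions $\varphi_\nu\to tH'$ on $I$. Glue the corresponding domes to $Q_\nu$, identifying the path $xzy$ with the two edges in question. We get families of simplicial disks whose boundaries tend to $\phi^t_{H(a_j)}\circ F$. They are boundary rigid. Indeed, a deformation vanishing on the new boundary preserves $|xy|$, so it is trivial on the added dome. It vanishes at the non-collinear points $x,z',y$, hence on the added dome, hence on the old boundary, hence everywhere. Thus $H(a_j)\in\mathfrak h$.

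The set $\mathfrak h$ is closed and stable under scalar multiplication. It is stable under sums and brackets by the product formulas
$$\phi^t_{A+B}=\lim_{N\to\infty}\big(\phi_A^{t/N}\phi_B^{t/N}\big)^N,\qquad\phi^t_{\pm\{A,B\}}=\lim_{N\to\infty}\big(\phi_A^s\phi_B^s\phi_A^{-s}\phi_B^{-s}\big)^N,\quad s=\sqrt{t/N},$$
where $t>0$. These converge in $C^\infty$ near any compact set on which the left-hand side is defined (apply the usual convergence theorem to the induced flows on jets). By Lemma 4.4, $\mathfrak h=C^\infty(\mathcal U)$. The map $\Phi$ is a $C^\infty$-limit of compositions of autonomous flows, so $\Phi\circ F$ is $1$-approximable.

Finally, perform the above gluing once at every boundary vertex, with $\varphi_\nu\to0$. A new vertex $z'$ is adjacent to no boundary vertices other than its two neighbours, so no chords remain.\eop

\sect{5.~The main theorems}

We now prove that the obstructions of Section 3 are the only ones.

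\para{5.1.~Two $h$-principles.} We use the following classical results; see \cite{Gr,EM}.

\smallskip
\noindent(H1) (Smale, Hirsch, Po\'enaru.) Let $W$ have no closed components, and let $\dim W=\dim R$. Every fibrewise isomorphism $TW\to TR$ is homotopic, through such maps, to the differential of an immersion.

\noindent(H2) (Gromov, Duchamp.) Let $X$ be a contact manifold of dimension $2\dim W+1$. Call a fibrewise injective map $TW\to TX$ {\it formal Legendrian\/} if its images are Lagrangian subspaces of the contact hyperplanes. Every formal Legendrian map is homotopic, through such maps, to the differential of a Legendrian immersion, which can be chosen $C^0$-close to the base map. Two Legendrian immersions whose differentials are so homotopic are joined by a smooth path of Legendrian immersions.
\smallskip

The next lemma follows a homotopy on the sphere by steps of length $\pi/3$.

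\para{5.2.~Lemma.} {\sl Let $Y$ be a compact manifold, and let $v^0,v^1,c:Y\to S^2$ be smooth null-homotopic maps with $\langle v^0,v^1\rangle=\frac12$. There are smooth maps $v^2,\dots,v^L=c$ to $S^2$ such that, everywhere and for all $i$,
$$\langle v^i,v^{i+1}\rangle=\tfrac12,\qquad v^{i-1}\ne v^{i+1}.$$
Moreover, there are maps $c',c''$ such that these properties persist when any number of copies of the block $c',c'',c$ is appended.}

\para{Proof.} Fix unit vectors $w,w',w''$ with mutual angles $\pi/3$. Write $v^0=g_0w$ and $v^1=g_0w'$ with $g_0:Y\to G$. Lift to $G$ a homotopy from $v^0$ to $c$ and subdivide it. We get maps $g_0,\dots,g_s$ such that $g_sw=c$ and all $h_i:=g_i^{-1}g_{i+1}$ are uniformly close to the identity. For $h$ close to the identity, there is a unique unit vector $w''(h)$ near $w''$ at angle $\pi/3$ from both $w'$ and $hw$, and it is smooth in $h$. Take the triples $g_iw,\ g_iw',\ g_iw''(h_i)$ for $0\leqslant i<s$, followed by $g_sw$. Put $c':=g_sw'$ and $c'':=g_sw''$. Terms two steps apart are at an angle close to $\pi/3$, hence distinct.\eop

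\medskip

The following proposition contains the main construction.

\para{5.3.~Proposition.} {\sl Suppose that all $\ell_j<2$. Then every $1$-admissible isotropic immersion $f:Z\to M_P$ is $1$-approximable by disks without chords.}

\para{Proof.} Choose the data with $(\lambda,\gamma)=(d\vartheta,[\vartheta])$. This equality depends only on $\gamma$ and the cohomology class of $\lambda$, and the framing extends to a thickening. So, by 2.5, we may assume that $f$ is Lagrangian. Put $d:=\dim Z=n-3$.

\smallskip
{\bf Step 1.} {\it A model polygon.} Let $\rho(\psi)\in G$ be the rotation through $-\psi$ about the third coordinate axis. A twist replaces the frame $g_j$ by $g_j\rho(\psi)$. Since the edge $p_j$ is null-homotopic, $g_j$ is homotopic to $\rho(\psi_j)$ for some $\psi_j:Z\to\TT$.

Let $S_0$ be a dome which is a triangulated $n$-gon without interior vertices and whose first two boundary edges lie in one face. Fix a realization in which the sum of these two edges is the third basis vector, and fix frames $c_j\in G$ for its boundary edges. Put $\chi:=\sum\psi_j-\vartheta$, and rotate this face about its third side by $\rho(\chi)$. Frame the resulting family of boundaries by
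$$g'_j:=\rho(\chi)\,c_j\,\rho(\psi_j-\chi)\quad(j=1,2),\qquad g'_j:=c_j\,\rho(\psi_j)\quad(j\geqslant3).$$
Each $g'_j$ is homotopic to $g_j$. By (3.3.1) and 3.3(a), the form of this framed system is
$$d\chi-2\,d\chi+\sum_jd\psi_j=d\vartheta.$$
Choose smooth homotopies $g^t_j$ from $g_j$ to $g'_j$, and give the $j$th edge the length $(1-t)\ell_j+t\in(0,2)$. We obtain edges $p^t_j$ with normals $\xi^t_j$ over $Y:=Z\times[0,1]$. Their sum need not vanish for $0<t<1$.

\smallskip
{\bf Step 2.} {\it A collar over $Y$.} Expand each $p^t_j$ into two unit edges orthogonal to $\xi^t_j$. Next, choose an embedding $y:Z\to(1,2)^r$. Attach $r$ more unit triangles, one after another, at the dihedral angles $y_1(z),\dots,y_r(z)$. All the edges obtained are null-homotopic and have normal fields.

For each edge $v=v^0$ of the resulting cyclic list, choose a map $v^1$ with $\langle v^0,v^1\rangle=\frac12$. Let $c$ be a unit normal to $v_-^0$ and $v_-^1$, where $v_-$ is the edge preceding $v$. It is null-homotopic, so Lemma 5.2 applies. Expand $v^0$ into $v^1,\,v^0-v^1$, then $v^1$ into $v^2,\,v^1-v^2$, and so on. This replaces $v$ by the unit edges
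$$c=v^L,\quad v^{L-1}-v^L,\quad\dots,\quad v^1-v^2,\quad v^0-v^1.$$
Denote the final cyclic list by $q^t$. No two of its consecutive edges are parallel. Indeed, $c$ is orthogonal to the preceding edge $v_-^0-v_-^1$ and makes the angle $2\pi/3$ with the next one. The edges $v^i-v^{i+1}$ and $v^{i-1}-v^i$ have inner products $\frac12$ and $-\frac12$ with $v^i$. If they were parallel, they would be opposite, which would give $v^{i-1}=v^{i+1}$.

\smallskip
{\bf Step 3.} {\it Closing up.} For one of the edges $v$, append $N$ blocks as in Lemma 5.2. Each block contributes three consecutive edges that form a unit triangle. The sum of three unit vectors is a submersion near such a triple. So, for large $N$, we can perturb this triple smoothly on $Y$ to have the sum $-\frac1N\sum_jp^t_j$, without changing it at $t=0,1$. Do the same in all $N$ blocks. The perturbation is $O(1/N)$, and the pairs of consecutive edges that occur in $q^t$ do not depend on $N$. Hence consecutive edges stay non-parallel for large $N$.

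Let $m=n+k$ be the number of edges. We have obtained a homotopy $\hat q^t:Z\to\mathcal U\subset M_m$, together with a lift to $\widetilde M_m$ joining $q^0$ to $q^1$. We take $N$ so large that $k>2d+1$. The map $\hat q^0$ is injective, since the polygon determines the angles $y_i(z)$.

\smallskip
{\bf Step 4.} {\it Comparing the two ends.} Let $F_0:W:=Z\times B^k\to\mathcal U$ be the thickening of $\hat q^0$ given by Lemma 2.7, and let $\Lambda_0$ be its tangent bundle along $Z$. At the other end, $q^1$ bounds a family of realizations of the dome $S_1$ formed by $S_0$ and the collar. This disk has no interior vertices, so all its realizations are boundary rigid. Put $R:=\delta^{-1}(\mathcal U)\subset R_{S_1}$, and let $\Lambda_1$ be $d\delta(TR)$ along this family. Let $(\lambda_i,\gamma_i)$ be the form and the Gauss class of $(q^i,\Lambda_i)$, with the canonical normals.

Consider the system consisting of $q^t$, with its canonical normals, and of the sides $u,-v,-w$ of all triangles $u=v+w$ of the collar, framed as in 3.3(c). Its edges fall into opposite pairs of unit length, except for the $p^t_j$, whose normals we take to be $\xi^t_j$. Let $\psi^t:Z\to\TT$ be the sum of the twists of all pairs. It is continuous in $t$. By Lemma 3.4,
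$$\lambda_0=d(\vartheta+\psi^0),\qquad\gamma_0=[\vartheta+\psi^0],\qquad\lambda_1=d(\vartheta+\psi^1).$$
Here the hypothesis of 3.4(II) at $t=0$ is the transversality $\Lambda_0\cap TC^\perp=0$, and the reduced bundle is the preimage of $d\pi(\Lambda_0\cap TC)=df(TZ)$. By (3.6.1) and 3.3(a) applied to $S_1$, the pair $(\lambda_1,\gamma_1)$ has the form $(d\vartheta',[\vartheta'])$. Hence $\gamma_1=[\vartheta+\psi^1]$. We conclude that $\gamma_0=\gamma_1$, and that $\lambda_0$ and $\lambda_1$ have the same periods, all in $2\pi\mathbb Z$.

\smallskip
{\bf Step 5.} {\it A path of immersions.} Along the lift of $\hat q^t$, the canonical normals identify $T\Pi$ with $\CC^m$. This bundle splits as $E^t\oplus(\mathfrak o\oplus i\mathfrak o)$, where $E^t\cong(\hat q^t)^*T\mathcal U$. A homotopy of symplectic automorphisms of $Z\times\CC^m$, starting at the identity, makes $E^t$ and $\mathfrak o$ independent of $t$. Since $\gamma_0=\gamma_1$ and $d<m-3$, Lemma 3.2 joins $\Lambda_0$ to $\Lambda_1$ by Lagrangian subbundles $\Lambda_t\subset E^t$.

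Contract $B^k$ and then follow $\Lambda_t$. This deforms $dF_0$, through fibrewise injective maps with Lagrangian images, into the composition of a fibrewise isomorphism $TW\to TR$ with $d\delta$. By (H1), we can continue the deformation up to $dF_1$, where $F_1$ is the composition of an immersion $W\to R$ with $\delta$.

Consider $\mathcal U\times\TT$ with the contact form $d\tau-\lambda_{\mathcal U}$. Its contact hyperplanes project isomorphically onto $T\mathcal U$. By Step 4, $F_0$ and $F_1$ lift to Legendrian immersions whose $\TT$-components are homotopic. So their differentials are homotopic as formal Legendrian maps. By (H2), there is a smooth path of Lagrangian immersions $F_t:W\to\mathcal U$ with
$$F_t^*\lambda_{\mathcal U}=d\tau_t,\qquad\tau_t:W\to\TT.\leqno{\mathbf{(5.3.1)}}$$

\smallskip
{\bf Step 6.} {\it A Hamiltonian isotopy.} Put $\hat y(z):=(1,y(z))\in\R^{r+1}$. Shrink $B^k$ and replace $F_t(z,x)$ by $F_t(z,x+tA\hat y(z))$, where $A$ is a small $k\times(r+1)$ matrix. This keeps $F_0$, the property (5.3.1), and the fact that $F_1$ factors through $R$. Consider the equation
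$$F_t(z,tA\hat y(z))=F_t(z',tA\hat y(z')),\qquad t>0,\quad z\ne z'.$$
The vectors $\hat y(z)$ and $\hat y(z')$ are linearly independent, and $F_t$ is an immersion. So the equation has rank at least $k$ with respect to $A$, and its solutions $(t,z,z',A)$ lie in countably many submanifolds of codimension $k$. As $k>2d+1$, there are no solutions for almost every $A$. For such $A$, all the new $F_t$ are injective on $Z\times0$; for $t=0$ this was noted in Step 3. After shrinking $B^k$ again, they are embeddings.

By (5.3.1) and Cartan's formula, the covector field $\omega(\dot F_t,\cdot)$ along $F_t$ restricts on $W$ to the differential of the real function $\dot\tau_t-\lambda_{\mathcal U}(\dot F_t)$. Hence it coincides along $F_t$ with the differential of a compactly supported function on $\mathcal U$, smooth in $t$. Thus $F_0=\Phi\circ F_1$ for a compactly supported Hamiltonian diffeomorphism $\Phi$.

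The map $F_1$ is itself the boundary of a boundary rigid family of realizations of the dome $S_1$. By Proposition 4.5, $F_0$ is $1$-approximable by disks without chords. All edges of the collar other than the $p_j$ have unit length, so Lemma 2.7 finishes the proof.\eop

\para{5.4.~Theorem.} {\sl Let $Z$ be a compact manifold.

\noindent{\rm(I)} An immersion $Z\to M_P$ is a $C^\infty$-limit of boundaries of families of boundary rigid polyhedral disks if and only if it is isotropic and admissible.

\noindent{\rm(II)} An immersion $Z\to M_n$ is a $C^\infty$-limit of boundaries of families of boundary rigid disks made of unit equilateral triangles if and only if it is isotropic and $1$-admissible.}

\para{Proof.} The conditions are necessary by Proposition 3.6, and Proposition 5.3 completes (II).

For (I), rescale so that all $\ell_j<2$. By 2.5, we may assume that the immersion is Lagrangian, with $\gamma=0$. The classes of the forms $d\psi$, $\psi:Z\to\TT$, span $H^1(Z,\R)$. So we can write
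$$\lambda=dh+\sum_ix_i\,d\psi_i,\qquad h:Z\to\R,\quad x_i\in\R.$$
Replacing the $\psi_i$ by multiples, we may assume that $|x_i|<1$. Build a collar on $p_1$ in the plane orthogonal to $\xi_1$: expand $p_1$ into two unit edges, and then, for each $i$ in turn, expand a unit edge into edges of lengths $1$ and $1+x_i$. Give all new edges the normal $\xi_1$, and let $F$ be the thickening from Lemma 2.7.

By Lemma 3.4, in which all twists now vanish, $F$ has the form $\lambda$ and the Gauss class $0$ along $Z$. For each $i$, twist the normal of the edge of length $1+x_i$ by $-\psi_i$. By 3.3(a), the pair $(\lambda,0)$ becomes $(d\vartheta,[\vartheta])$ with $\vartheta=h-\sum\psi_i$. Thus $F$ is $1$-admissible. Apply Proposition 5.3 to $F$, and then Lemma 2.7.\eop

\medskip

For balls, and for manifolds of small dimension, the Gauss class drops out. We obtain the converse to the theorem of Anan$'$in and Korshunov.

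\para{5.5.~Theorem.} {\sl {\rm(I)} An immersion of a ball into $M_P$ is a $C^\infty$-limit of boundaries of families of orientable polyhedra if and only if it is isotropic. For $M_n$, the same is true with domes in place of polyhedra.

\noindent{\rm(II)} Let $2\dim Z\leqslant n-3$. An immersion $Z\to M_P$ is a $C^\infty$-limit of boundaries of families of orientable polyhedra if and only if it is isotropic and has a framing. For $M_n$, the polyhedra can be chosen to be domes if and only if, in addition, the Bohr--Sommerfeld condition holds.

In all cases boundary rigid disks suffice.}

\para{Proof.} Necessity is Proposition 3.6(I). Over a ball, framings and Lagrangian extensions exist, $K(Z)=0$, and $\lambda$ is exact. So Theorem 5.4 gives (I).

In (II), fix a framing. Apply Lemma 3.2 with $\Lambda':=\mathfrak o\oplus dp(TZ)$, $E':=\Lambda'\oplus i\Lambda'$ and $r=n-3-\dim Z\geqslant\dim Z$. It shows that every element of $K(Z)$ is the Gauss class of a Lagrangian extension. Choose $\gamma=0$ for polyhedra. For domes write $\lambda=d\vartheta$ and choose $\gamma=[\vartheta]$. Then apply Theorem 5.4.\eop

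\para{5.6.~Question.} For $2\dim Z>n-3$, is the Gauss class still an obstruction when realizations that are not boundary rigid are allowed? Our argument does not decide this.

\sect{6.~Applications to the domes of R. Kenyon}

We first extend the density theorem of Glazyrin and Pak from polygons to arbitrary continuous motions, with the sharp number of parameters.

\para{6.1.~Theorem.} {\sl For $d\leqslant n-3$, every continuous map $B^d\to M_n$ is a uniform limit of boundaries of families of domes homeomorphic to a disk. For $d>n-3$, no smooth embedding $B^d\to M_n$ is a uniform limit of boundaries of families of orientable domes.}

\para{Proof.} For the first statement we may take $d=n-3$, by composing with a projection. Polygons with normals, modulo rotations and twists of zero sum, form a circle bundle over $M_n$. By 3.3, $\lambda$ is a contact form on it. A map of a ball lifts to this bundle, and the lift is covered by a formal Legendrian map. By (H2), the given map is a uniform limit of Lagrangian immersions. Apply Theorem 5.5.

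For the second statement, choose a smooth map $r$ from a neighbourhood of the embedded ball to $\R^d$ that is left inverse to the embedding. If $\delta Q$ is close to the embedding, then $r\circ\delta Q$ is close to the identity, so its image has interior points by Brouwer's theorem. But the image of $\delta$ is semi-algebraic and isotropic, hence of dimension at most $n-3<d$. This is a contradiction.\eop

\para{6.2.~Corollary.} {\sl The polygons that bound a disk of unit equilateral triangles are dense in every submanifold of $M_n$ of dimension at least $n-3$. In particular, the planar ones are dense among the planar polygons.}

\para{Proof.} Through any point of the submanifold there passes a small Lagrangian ball transverse to it. The families that approximate this ball by Theorem 5.5 meet the submanifold near that point. The planar polygons form a submanifold of dimension $n-3$.\eop

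\medskip

Kapovich and Millson \cite{KM2} proved that every closed connected manifold is a component of the configuration space of a planar linkage. Their linkages have arbitrary graphs and lengths. For disks with equilateral faces we obtain the following exact answer.

\para{6.3.~Theorem.} {\sl A closed connected manifold $L$ of dimension $d\geqslant1$ is diffeomorphic to a component of $R_S$, for some dome $S$ homeomorphic to a disk, if and only if $L$ is stably parallelizable.}

\para{Proof.} Let $L$ be a component of $R_S$. By Lemma 2.3, its preimage $L\times\mathrm{Isom}^+\E$ in $\E^V$ is cut out by independent equations, so it has a trivial normal bundle. Hence $L$ is stably parallelizable.

Conversely, let $TL\oplus\R^s\cong L\times\R^{d+s}$, and complexify. The summand $\R^s$ defines a map from $L$ to the $2d$-connected space $U(d+s)/U(d)$. A null-homotopy of this map gives a trivialization $TL\otimes\CC\cong L\times\CC^d$ in which $[TL]=0\in K(L)$. By (H2), there is an exact Lagrangian immersion $f:L\to\CC^d$ with $[df(TL)]=0$. After a generic perturbation it has finitely many multiple points.

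Rescale $f$ into a Darboux ball in $M_{d+3}$, and frame the polygons over this ball. Then $\lambda$ is exact on $L$ and $\gamma=0$. By Theorem 5.4, there are a dome $S$ homeomorphic to a disk and a map $Q:L\to R_S$ with $\delta Q$ close to $f$ in $C^1$. Since $\dim R_S=d$, the map $Q$ is a local diffeomorphism, hence a covering of a component. The immersion $f$ takes some value exactly once, and this property is $C^1$-open. So the covering has one sheet.\eop

\medskip

A compact component of $R_S$ is a component of the whole moduli space of realizations of $S$. Thus every closed orientable surface is such a component for an equilateral disk bounded by a pentagon, and every closed orientable $3$-manifold for one bounded by a hexagon. Every exotic sphere occurs as well.

\end{document}
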